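# The random transverse-field ferromagnet on the Bethe lattice has a finite critical dynamical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity-mean-field approximation maps the random transverse-field ferromagnet on the Bethe lattice to a directed polymer, and predicts that its quantum critical point is not of infinite-disorder type. We prove this for the quantum model itself, for every branching number $K\ge2$. At the critical point the averaged magnetization in a longitudinal field $B$ lies between two powers of $B$, and the averaged autocorrelation is bounded by a negative power of time. The critical dynamical exponent is thus finite and larger than one, and it tends to one at large connectivity. We also show that the averaged correlations with the root remain summable at the critical point, and that the cavity magnetization sets in with zero slope. At positive temperature, the paramagnetic region of exponentially growing mean response found in the approximation is absent.

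## I. Introduction

Rare regions control the quantum phase transition of a ferromagnet in a random transverse field. In the chain their relaxation times are so broadly distributed that the dynamical exponent $z$ diverges at the critical point [2]. Numerical decimation finds the same behaviour in higher dimensions [3]. On the Bethe lattice, Dimitrova and Mézard [1] obtained a finite critical value $z_c$ from an approximate version of the quantum cavity method, and asked for an exact treatment. We prove that $z_c$ is finite in their model.

The mechanism is simple. A region that reacts to a field $B$ also reacts to any ordered region coupled to it with strength $B$. On a tree, the number of sites coupled this strongly grows as a power of $1/B$. If the probability of such regions decayed more slowly than any power of $B$, they would polarize one another, and the system would lie inside its ferromagnetic phase. Correlation inequalities turn this argument into a proof.

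Section II defines the model, recalls earlier work and states the results. Section III replaces the cavity approximations by inequalities. Section IV applies them to the phase transition. Section V studies the root of a critical tree, and Sec. VI passes to the bulk of the Bethe lattice. Section VII is a summary.

## II. Random transverse-field ferromagnets

### A. The model

We write $\sigma_v$ for $\sigma^x_v$ and consider
$$H=-\sum_v\xi_v\sigma^z_v-\sum_{(uv)}J_{uv}\sigma_u\sigma_v-\sum_v b_v\sigma_v. \tag{1}$$
As in [1], the couplings are uniform on $[0,2/K]$, the transverse fields are uniform on $[0,h]$, and all are independent. We use $\mathbb E$ and $\mathbb P$ for this disorder. Unless stated otherwise, $b_v\ge0$ and the temperature is zero. A site $v$ is *pinned* if $b_v=+\infty$. Pinning amounts to deleting $v$ and adding a field $J_{uv}$ on each neighbour $u$.

We use two graphs. In the Bethe lattice each site has $K+1$ neighbours, and $0$ is a reference site. In the rooted tree of the cavity method each site has $K$ children. There $o$ is the root, $|v|$ is the generation of $v$, and $J_v$ couples $v$ to its parent. Expectations on infinite trees are increasing limits over finite subtrees.

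Put a field $B$ on all sites, pin the sites at distance $n$ from $0$ or from $o$, and let $n\to\infty$. This defines the averaged magnetizations $\mathcal M(h,B)$ of $0$ and $\theta(h,B)$ of $o$. We set $\theta(h)=\theta(h,0)$ and
$$h_c=\inf\{h:\theta(h)=0\}.$$
The averaged bulk autocorrelation in zero field is
$$\mathcal A(t)=\mathbb E\langle\sigma_0e^{-t(H-E_0)}\sigma_0\rangle,$$
where $E_0$ is the ground-state energy.

On the rooted tree, $R(v,b)$ is the magnetization of $o$ when the only longitudinal field is $b$ at $v$. We write $R(v)=R(v,\infty)$.

### B. Earlier work

The cavity-mean-field approximation [1,4] lets each spin feel only the mean magnetizations of its children. The linear response is then the partition function of a directed polymer on a tree [5]. The freezing exponent $m$ of the polymer is identified with $1/z$ through $\mathcal M\sim B^{1/z}$. At the critical point one finds $0<m<1$, with $m\to1$ as $K\to\infty$ [1].

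Later studies of the tree also rest on approximations. Monthus and Garel [6] used a modified decimation, and Chakrabarti *et al.* [7] analysed the cavity-mean-field recursion as a travelling wave. Kovács and Iglói [3] found infinite-disorder scaling numerically on Erdős–Rényi graphs, and left the Bethe lattice open.

Rigorous work on the disordered quantum model has treated regions of $\mathbb Z^d$ models deep inside their phases [8]. For the classical Ising model without disorder, Hutchcroft [9] proved power-law bounds on the critical magnetization on nonamenable groups. We know of no rigorous result on the critical dynamics of (1) on a tree.

### C. Results

**Theorem 1.** *Let $K\ge2$. Then $0<h_c<\infty$. There are exponents $0<m_-\le m_+<1$ and $a>0$ such that, at $h=h_c$, for $0<B<1/2$ and $t\ge1$,*
$$c\,B^{m_+}\le\theta(h_c,B)\le\mathcal M(h_c,B)\le C\,B^{m_-},\qquad \mathcal A(t)\le C\,t^{-a}. \tag{2}$$
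*The upper bounds hold with the same constants for all $h\ge h_c$. As $K\to\infty$, one can take $1-m_+$ of order $1/\log K$ and $1-m_-=O(\log\log K/\log K)$.*

In particular the transition is continuous, and every limit point of $\log B/\log\mathcal M(h_c,B)$ as $B\to0$ lies in $[1/m_+,1/m_-]$. In this sense $1<z_c<\infty$. At an infinite-disorder fixed point, both $\mathcal M$ and $\mathcal A$ would decay more slowly than any power.

**Theorem 2.** *At $h=h_c$,*
$$\mathcal S:=\sum_v\mathbb E R(v)<\infty,$$
*and hence $\sum_v\mathbb E\langle\sigma_o\sigma_v\rangle<\infty$ on the rooted tree. Moreover $\theta(h)/(h_c-h)\to0$ as $h\uparrow h_c$.*

**Theorem 3.** *Suppose that $\theta=0$ at a temperature $T>0$. Then the zero-field response $\Xi_n=\sum_{|v|=n}\partial\langle\sigma_o\rangle/\partial b_v$ satisfies $\mathbb E\,\Xi_n\le1/T$ for every $n$.*

## III. Correlation inequalities and the cavity recursion

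### A. Classical tools

On a finite graph, the Suzuki–Trotter formula with time step $\delta$ turns (1) into a classical ferromagnet. Its couplings $\kappa_v$ in the time direction are given by $e^{-2\kappa_v}=\tanh(\xi_v\delta)$. We send $\delta\to0$, and then the length of the time interval to infinity. The ground state is unique by the Perron–Frobenius theorem. The following inequalities pass to this limit [8,10,11].

- **Griffiths.** Correlations $\langle\sigma_A\rangle$, where $\sigma_A=\prod_{v\in A}\sigma_v$, are nonnegative. They increase with $J$, $b$ and the volume, and decrease with $\xi$. Also $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$. This remains true with ferromagnetic multi-spin couplings.
- **FKG.** Increasing functions are positively correlated. This applies to the spins, to the random-cluster representation, and to the independent variables $(J,-\xi)$. The last case is Harris' inequality.
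- **GHS.** All second derivatives of a magnetization with respect to nonnegative fields, even time-dependent ones, are nonpositive. A magnetization is therefore concave in each field and subadditive: $M(\mathbf b+\mathbf b')\le M(\mathbf b)+M(\mathbf b')$.
- **Ding–Song–Sun** [12]. For fields $\mathbf g$ of arbitrary signs and $\mathbf b\ge0$,
$$M(\mathbf g+\mathbf b)-M(\mathbf g-\mathbf b)\le2M(\mathbf b). \tag{3}$$

We also need two inequalities of Ginibre and Lebowitz [13]. Let $\langle\cdot\rangle'$ denote a ferromagnet with smaller couplings and longitudinal fields than $\langle\cdot\rangle$. Then, with multi-spin couplings allowed,
$$\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\sigma_B\rangle'\ge\big|\langle\sigma_A\rangle\langle\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_B\rangle\big|, \tag{4}$$
$$\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\rangle\langle\sigma_B\rangle\ge\big|\langle\sigma_A\sigma_B\sigma_C\rangle\langle\sigma_C\rangle-\langle\sigma_A\sigma_C\rangle\langle\sigma_B\sigma_C\rangle\big|. \tag{5}$$
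To recall the proof, take two replicas and put $\tau=\sigma\sigma'$. Given $\tau$, the spins $\sigma$ form a ferromagnet, so $\langle\sigma_A\sigma_Bf(\tau)\rangle\ge0$ for any $f\ge0$. The choice $f=(1-\tau_A\tau_B)(1\pm\tau_B)$ gives (4). Identical replicas and $f=(1-\tau_B)(1\pm\tau_C)$ give (5).

### B. The cavity-mean-field step is a lower bound

**Lemma 1.** *Let $H=H'-\Gamma\sigma_0^z-\sigma_0\mathcal B$ on a finite graph. Here $H'$ is a ferromagnet on the other spins, with positive transverse fields and possibly multi-spin couplings. The operator $\mathcal B$ is a nonnegative combination of products of their $\sigma$'s, a constant term being allowed. Then*
$$\langle\sigma_0\rangle\ge\frac{B}{\sqrt{B^2+\Gamma^2}},\qquad B=\langle\mathcal B\rangle_{H'}.$$

*Proof.* Take an even number $N$ of periodic time slices. Let $s_j$ be the spin $0$ in slice $j$, and put $M=\langle s_j\rangle$ and $C_j=\langle s_0s_j\rangle$. Apply (5) with $\sigma_A=s_0$, $\sigma_B=s_js_{j+1}$ and $\sigma_C=s_j$, and sum over $j$:
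$$\frac{\partial M}{\partial\kappa_0}\ge M\sum_j|C_{j+1}-C_j|\ge2M(1-C_{N/2}).$$
In the limit, $d\kappa_0/d\Gamma\to-1/(2\Gamma)$ and $C_{N/2}\to M^2$. Integrating in $\Gamma$ before taking the limit, we obtain
$$-\Gamma\,\partial_\Gamma M\ge M(1-M^2).$$
Thus $\Gamma M/\sqrt{1-M^2}$ is nonincreasing in $\Gamma$.

The identity $\langle[H,\sigma_0^y]\rangle=0$ reads $\Gamma M=\langle\mathcal B\sigma_0^z\rangle$. As $\Gamma\to\infty$, the ground state tends to the product of the state $\sigma^z_0=1$ and the ground state of $H'$. Hence $\Gamma M\to B$, and $\Gamma M/\sqrt{1-M^2}\ge B$ for all $\Gamma$. ∎

Let $M_v$ be the magnetization of $v$ in the subtree that it generates. For a child $v$ of $u$, the lemma gives
$$M_u^{-2}\le1+(\xi_u/J_v)^2M_v^{-2}. \tag{6}$$
In a chain pinned at its far end this is an equality, as noted in [1].

### C. Attaching a branch

**Lemma 2.** *Let a branch with root $v$ hang from a site $u$, and let $M_v$ be the magnetization of $v$ when the branch is isolated. At any temperature, for $o$ outside the branch,*
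$$\langle\sigma_o\rangle\ge M_v\langle\sigma_o\rangle_{v\ \mathrm{pinned}}+(1-M_v)\langle\sigma_o\rangle_{\mathrm{branch\ removed}}.$$

*Proof.* Use the random-cluster representation of the periodic Trotter system, with a ghost spin for the fields. Let $\mathcal G$ be the set of times at which $v$ is connected to the ghost inside the branch. Let $F(\lambda)$ be the magnetization of $o$ when the branch is replaced by the field $J_{uv}\lambda_t$ on $u$.

Given the bonds of the branch, the probability that $o$ is connected to the ghost is at least $F(1_{\mathcal G})$. The law of these bonds dominates that of the isolated branch. Hence $\langle\sigma_o\rangle$ is at least the average of $F(1_{\mathcal G})$ in the isolated branch, where each time belongs to $\mathcal G$ with probability $M_v$.

By GHS,
$$F(1_{\mathcal G})-F(0)=\int_0^1\sum_{t\in\mathcal G}\frac{\partial F}{\partial\lambda_t}(y1_{\mathcal G})\,dy\ \ge\int_0^1\sum_{t\in\mathcal G}\frac{\partial F}{\partial\lambda_t}(y\mathbf 1)\,dy .$$
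The average of the last expression is $M_v[F(\mathbf 1)-F(0)]$. ∎

### D. Moving a field along an edge

The next lemma displaces a field without modifying the disorder. Every slow cluster of the sample is therefore kept.

**Lemma 3.** *If $u$ is the parent of $v$ and $b\le1$, then*
$$R(v,b)\ge R(u,a_vb),\qquad a_v=\frac{J_v\,\xi_v^2}{2(\xi_v^2+16)^{3/2}}<1.$$

*Proof.* Use the path integral on the time interval $[-t_0,t_0]$ with free ends. Write $\xi=\xi_v$ and $E=\sqrt{\xi^2+16}$. Given the other trajectories, $\sigma_v$ is a single spin in the field
$$\eta(t)=b_v+\sum_wJ_{vw}\sigma_w(t),\qquad|\eta|\le4.$$
Its forward and backward weights $f_\pm$ and $\tilde f_\pm$ are propagated by a traceless generator, with diagonal entries $\pm\eta$ and off-diagonal entries $\xi$. The propagator has determinant one, so for $s\le t$
$$\mathrm{Cov}_\eta(\sigma_v(s),\sigma_v(t))=\frac{4f_+(s)f_-(s)\,\tilde f_+(t)\tilde f_-(t)}{(f\cdot\tilde f)^2}.$$

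The ratio $r=f_+/f_-$ starts at $1$ and obeys $\dot r=2\eta r+\xi(1-r^2)$. It therefore stays in $[1/r_*,r_*]$, with $r_*=(4+E)/\xi$. The same holds for $\tilde r=\tilde f_+/\tilde f_-$. The covariance is then at least $\xi^2/E^2$ at $t=s$. Its logarithmic derivative in $t$ is $-\xi(\tilde r+1/\tilde r)\ge-2E$. The case $t<s$ is symmetric, so for every $s$
$$\int\mathrm{Cov}_\eta(\sigma_v(s),\sigma_v(t))\,dt\ge\chi:=\frac{\xi^2}{2E^3}(1-e^{-2Et_0}).$$

The left side is the derivative, with respect to $\eta(s)$, of the conditional mean of $\int\sigma_v\,dt$. This conditional mean minus $\chi J_v\int\sigma_u\,dt$ is thus an increasing function of the other trajectories. By FKG,
$$\frac{\partial\langle\sigma_o(0)\rangle}{\partial b_v}\ge\chi J_v\frac{\partial\langle\sigma_o(0)\rangle}{\partial b_u}.$$
So the magnetization increases along $b_v=\lambda b$, $b_u=(1-\lambda)\chi J_vb$, for $0\le\lambda\le1$. Let $t_0\to\infty$. ∎

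## IV. The phase transition and directed polymers

### A. A constraint on the paramagnet

Fix a ray $o=v_0,v_1,\dots$ and write $J_k=J_{v_k}$ and $\xi_k=\xi_{v_k}$. Let $\omega_k$ consist of $J_k$, $\xi_{k-1}$ and the disorder in the $K-1$ side branches of $v_{k-1}$. The $\omega_k$ are independent and identically distributed.

The response $R_k=R(v_k)$ is a function of $\omega_1,\dots,\omega_k$. It decreases with $k$, and $R_0=1$. Let $R_l^{[k]}$ be the function $R_l$ evaluated on $\omega_{k+1},\dots,\omega_{k+l}$. Lemma 2 gives
$$R_{k+l}\ge R_k\,R_l^{[k]}. \tag{7}$$
Put $\psi_k=K^k\,\mathbb ER_k$, so that $\mathcal S=\sum_k\psi_k$.

**Proposition 4.** *Suppose that $T=0$ and $h\ge h_c$, or that $T>0$ and $\theta=0$. For every stopping time $\tau\in\{1,2,\dots,\infty\}$ of the sequence $(\omega_k)$,*
$$\sum_{k\ge1}K^k\,\mathbb E[R_k1_{\tau=k}]\le1. \tag{8}$$
*In particular $\psi_k\le1$ for all $k$.*

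*Proof.* Define $\psi_N^0$ like $\psi_N$, but keeping only the generations below $N$ and the pinned site. Let $\theta_n$ be the averaged magnetization of $o$ with generation $n$ pinned. Apply Lemma 2 to each branch starting in generation $N$, and keep the terms with exactly one pinned site:
$$\theta_{n+N}\ge\theta_n(1-\theta_n)^{K^N}\psi_N^0.$$
The sequence $\theta_n$ is positive and nonincreasing. It therefore cannot tend to zero if $\psi^0_N>1$. Since $\psi_N^0$ is continuous in $h$, we have $\psi_N^0\le1$ for all $N$ under either hypothesis, including at $h=h_c$.

Suppose that (8) fails. By monotone convergence it already fails for a finite sum $\sum_{k\le n}\phi_k>1$, where $\phi_k=K^k\mathbb E[R_k1_{\tau=k}]$ is computed with the side branches cut after $D$ generations. For this truncated system, (7) gives
$$\psi_N^{(D)}\ge\sum_{k\le n}\phi_k\,\psi_{N-k}^{(D)}\qquad(N\ge n).$$
All $\psi_N^{(D)}$ are positive, so they grow exponentially. Extending the ray by $D$ sites without side branches, Lemma 2 gives $\psi^0_{N+D}\ge c_D\psi_N^{(D)}$ with $c_D>0$. This contradicts $\psi^0_{N+D}\le1$. ∎

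### B. Location of the transition

We need only rough bounds on $h_c$. The lower ones follow from the condition
$$\psi_1^0=K\,\mathbb E\frac{J}{\sqrt{J^2+\xi^2}}\le1 .$$
At $h=1/K$ the fraction is at least $\min(1,KJ)/\sqrt2$, so $\psi_1^0\ge3K/(4\sqrt2)>1$. Integration over $\xi$ gives $\psi_1^0\ge h^{-1}\sinh^{-1}(Kh/2)$, which exceeds $1$ at $h=\log K$ if $K\ge3$. Hence
$$h_c>1/K,\qquad h_c>\log K\quad(K\ge3). \tag{9}$$

For the upper bound we compare the system with a polymer whose weights are enhanced by the side branches. Take any finite tree with root $v$, attached to a pinned parent. Let $\nu_w$ be the product of $\sigma^z$ over the subtree of $w$, and let $\lambda_w=\sigma_w\sigma_{\mathrm{parent}(w)}$. The operators $(\nu_w,\lambda_w)$ are independent pairs of Pauli matrices, and
$$H=-\sum_w\xi_w\nu_w\prod_{c\ \mathrm{child\ of}\ w}\nu_c-\sum_wJ_w\lambda_w .$$
This is a multi-spin ferromagnet in the $\nu_w$, with transverse fields $J_w$.

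Define $X_v=1/\langle\nu_v\rangle$. Define $X_c$ for each child $c$ in the same way, with $v$ pinned. Lemma 1, applied to $\nu_v$, gives
$$X_v\le1+\frac{J_v}{\xi_v}\prod_cX_c . \tag{10}$$

We claim that
$$R_n\le\prod_{k=1}^n\Big[\frac{J_k}{\xi_{k-1}}\prod_{c\ \mathrm{side\ child\ of}\ v_{k-1}}X_c\Big]. \tag{11}$$
It suffices to consider a finite tree. Attach to $o$ an auxiliary spin with coupling $g$ and transverse field $\epsilon$. Regard $v_{n-1}$ as the root and the pinned site $v_n$ as its parent. Iterating (10) along the ray shows that $\limsup_{\epsilon\to0}\epsilon X_{v_{n-1}}$ is at most $g$ times the right side of (11).

Now let $H_\pm$ be the Hamiltonian with the auxiliary spin fixed to $\pm1$. Let $E_\pm$ be its ground-state energies and $\Omega_+$ the ground state of $H_+$. Then $E_--E_+=2gR_n+o(g)>0$. The perturbed ground state is
$$|+\rangle\Omega_++\epsilon\,|-\rangle(H_--E_+)^{-1}\Omega_++O(\epsilon^2).$$
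The operator $\nu_{v_{n-1}}$ is unitary and flips the auxiliary spin. Therefore
$$1/X_{v_{n-1}}\le2\epsilon/(E_--E_+)+O(\epsilon^2).$$
Letting $\epsilon\to0$ and then $g\to0$ proves (11).

For $0<x<1$ put
$$w=\mathbb E(J/\xi)^x=\frac{(2/Kh)^x}{1-x^2},$$
and suppose that $w\le1/(eK)$. Induction on the depth in (10) gives $\mathbb EX^x\le y:=K/(K-1)$, because $y^{K-1}<e$. Subadditivity and (11) then give
$$\theta_n\le K^n\,\mathbb ER_n^x\le(Kwy^{K-1})^n\to0.$$
Thus $h_c$ is finite. The choice $x=1-1/\log K$ shows that
$$h_c\le(e^2+o(1))\log K\qquad(K\to\infty). \tag{12}$$

### C. Positive temperature

In zero field, Griffiths' inequalities give
$$\frac{\partial\langle\sigma_o\rangle}{\partial b_v}=\int_0^{1/T}\langle\sigma_o(0)\sigma_v(t)\rangle\,dt\le\frac{R(v)}T.$$
Proposition 4 yields $\mathbb E\,\Xi_n\le\psi_n/T\le1/T$, which proves Theorem 3.

In the phase diagram of [1], the low-temperature part of the transition line is set by the freezing of the polymer. The adjacent paramagnet then has a mean response that grows exponentially with $n$. Theorem 3 excludes such a region at every $T>0$. The approximation lets the susceptibilities of the sites along a path multiply without limit, whereas the response of one spin to a field on another never exceeds $1/T$.

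## V. Rare regions at the critical point

From now on $h=h_c$, unless stated otherwise. Positive constants $c$ and $C$ depend only on $K$ and may change from line to line. By Griffiths' inequalities, upper bounds proved at $h_c$ extend to all $h\ge h_c$.

### A. Slow paths

Put $p=1/(2Kh)$ and $\rho=Kp(1-p)^{K-1}$. By (9), $0<\rho<1$. For $0<s<1$ let $L=\log(1/s)$ and $n=1+\lfloor\rho L\rfloor$. Call a path of $n$ sites starting at $o$ *slow* if its couplings are at least $1/K$, its transverse fields are at most $1/K$, and $\prod(K\xi)\le s$ over its sites. Then
$$\mathbb P(\text{a slow path exists})\ge c\,s^{1-\rho}/\sqrt n . \tag{13}$$

To see this, call $v$ good if $J_v\ge1/K$ and $\xi_v\le1/K$, which has probability $p$. With probability $\rho^{n-1}/(Kh)$, we have $\xi_o\le1/K$ and we find exactly one good child at each of $n-1$ successive steps. Given this, the $n$ variables $-\log(K\xi)$ are independent standard exponentials. Their sum exceeds $L$ with probability at least $e^{-L}L^{n-1}/(n-1)!$. Stirling's formula gives (13).

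Take $s=B$, and keep the field only at the last site of a slow path. Lemma 1 and (6) give $\langle\sigma_o\rangle^{-2}\le n+1$. Therefore
$$\theta(h_c,B)\ge\frac{c\,B^{1-\rho}}{1+\log(1/B)} . \tag{14}$$
This proves the lower bound in (2), with $m_+=1-\rho/2$.

### B. Summability of the critical correlations

A slow path amplifies a magnetization $s$ to nearly one. By (8), there cannot be too many sites that supply a magnetization $s$.

To count these sites, define
$$\tau_s=\min\{k:R_k<s\},\qquad e_k=K^k\,\mathbb P(\tau_s=k),\qquad u_k=K^k\,\mathbb P(R_k\ge s).$$
We first show that $R_k$ does not usually jump far below $s$:
$$K^k\,\mathbb E[R_k1_{\tau_s=k}]\ge c\,s\,e_k . \tag{15}$$
Fix all the disorder except $J_k$, and suppose that $R_{k-1}\ge s$. Then $R_k=g(J_k)$, where $g$ is nondecreasing and concave, and $g(0)=0$. By (7) and Lemma 1, $g(2/K)\ge c_0s$ with $c_0=(1+K^2h^2/4)^{-1/2}$.

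The event $\tau_s=k$ is an interval of values of $J_k$, from $0$ to some $J^\circ$. If $J^\circ>0$, then $g(J^\circ)\ge c_0s$. By concavity the mean of $g$ over the interval is at least $c_0s/2$. This proves (15).

Let $G$ be the event that $v_0,\dots,v_{n-1}$ is slow and $J_n\ge1/K$. The quantity $K^n\mathbb P(G)$ is $K/2$ times the mean number of slow paths, so it also obeys the lower bound (13). On $G$, iteration of (6) gives
$$R_{n+l}^{-2}\le n+s^2\big(R_l^{[n]}\big)^{-2}.$$
Hence $R_{n+l}\ge R_l^{[n]}/(s\sqrt{n+1})$ whenever $R_l^{[n]}<s$.

On $G$, let $\tau=n+\min\{l:R^{[n]}_l<s\}$, and put $\tau=\infty$ otherwise. Inserting this stopping time in (8) and using (15), we obtain
$$\sum_le_l\le C(1+L)\,s^{\rho-1}.$$

Since $R_k$ decreases, $e_k=Ku_{k-1}-u_k$. Thus
$$(K-1)\sum_{k<N}u_k=\sum_{k=1}^Ne_k+u_N-1 .$$
Here $u_N\le\psi_N/s\le1/s$, so $\sum_ku_k$ converges. It follows that $u_N\to0$ and $\sum_ku_k\le\sum_ke_k$. Finally,
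$$\mathcal S=\int_0^1\sum_ku_k(s)\,ds\le C\int_0^1\big(1+\log(1/s)\big)s^{\rho-1}\,ds<\infty .$$
Since $\langle\sigma_o\sigma_v\rangle\le R(v)$, this proves the first part of Theorem 2. It also gives $\theta_n\le\psi_n\to0$ at $h_c$.

### C. Onset of the cavity magnetization

Let $h=(1-\epsilon)h_c$ and fix $D$. Draw the transverse fields uniformly on $[0,h]$ in the generations up to $D$, and uniformly on $[0,h_c]$ beyond. This law has density at most $(1-\epsilon)^{-N_D}$ with respect to the critical one, where $N_D$ is the number of sites with $|v|\le D$.

Redrawing on $[0,h]$ the fields that exceed $h$ would produce the model at $h$. Pinning those sites instead gives a larger magnetization. Each site beyond generation $D$ is pinned with probability $\epsilon$, and $R(v)$ does not depend on $\xi_v$. By subadditivity, and since $\psi_n(h_c)\to0$,
$$\theta(h)\le(1-\epsilon)^{-N_D}\,\epsilon\sum_{k>D}\psi_k(h_c).$$
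Divide by $\epsilon$, let $\epsilon\to0$, and then let $D\to\infty$. This completes the proof of Theorem 2.

### D. Response of the root to a weak field

We return to $h=h_c$ and define
$$\alpha=\frac{h^2}{125K(h^2+16)^{3/2}},\qquad x_0=\frac{\log(16K/25)}{\log(1/\alpha)},\qquad m_0=\frac{x_0}{1+3x_0/K}.$$
These satisfy $0<m_0<x_0<1$.

**Proposition 5.** *For small $b$, with $L=\log(1/b)$,*
$$\Phi(b):=\sum_u\mathbb ER(u,b)\le CL^C\,b^{m_0}. \tag{16}$$

*Proof.* For a descendant $v$ of $u$, let $\Pi(u,v)$ be the product of the $a_w$ along the path from $u$ to $v$, with $u$ excluded. Lemma 3 shows that $R(v)\ge R(u,b)$ whenever $\Pi(u,v)\ge b$.

Fix a distance $d$, and let $N_u$ count such descendants at distance $d$ from $u$. For any $N_0>0$,
$$R(u,b)\le\frac1{N_0}\sum_{v}R(v)+R(u)\,1_{N_u<N_0},$$
where the sum runs over all descendants of $u$ at distance $d$. The variable $N_u$ depends only on the disorder below $u$, so it is independent of $R(u)$. Summing over $u$ gives
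$$\Phi(b)\le\mathcal S\,\big[N_0^{-1}+\mathbb P(N_o<N_0)\big]. \tag{17}$$

Choose
$$r=\lceil\log_KL^2\rceil,\qquad\eta=b^{3m_0/K},\qquad\ell=\Big\lfloor\frac{\log(\eta/b)}{\log(1/\alpha)}\Big\rfloor,\qquad d=r+\ell,$$
and $N_0=\frac12(16K/25)^\ell$. Then $N_0\ge c(\eta/b)^{x_0}=c\,b^{-m_0}$.

Call a site $v$ of generation $r$ bad if $\Pi(o,v)<\eta$. Since $\mathbb Ea_w^{-1/3}<\infty$, a site is bad with probability at most $\eta^{1/3}(\mathbb Ea_w^{-1/3})^r\le CL^C\eta^{1/3}$. In a given branch of $o$, the probability that more than half of the sites of generation $r$ are bad is at most twice this. The $K$ branches are independent. So, except with probability $CL^C\eta^{K/3}=CL^Cb^{m_0}$, at least $K^{r-1}/2\ge L^2/(2K)$ sites of generation $r$ are not bad.

Below each of them, retain the sites with $J_w\ge2/(5K)$ and $\xi_w\ge h/5$. These have $a_w\ge\alpha$. The retained descendants form independent branching processes, with mean offspring $16K/25>1$. By the second-moment inequality, each process has at least $N_0$ members after $\ell$ steps with probability at least $c$, uniformly in $\ell$. All these members have $\Pi\ge\eta\alpha^\ell\ge b$.

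The probability that every process fails is at most $e^{-cL^2}$. Substitution in (17) proves (16). ∎

By subadditivity, $\theta(h_c,B)\le\Phi(B)$. This is the required power law for the root.

## VI. From the root to the bulk

A bulk site has one more branch than the root, and a slow cluster in that branch may amplify its response. We control this in three steps. The first follows the strategy of [9], which combines exponential decay of the critical correlations with a comparison between zero and weak field. Here the comparison comes from (4) and an average over one coupling.

### A. A local field

In zero field, two sites $0$ and $w_n$ at distance $n$ on the Bethe lattice satisfy
$$\mathbb E\langle\sigma_0\sigma_{w_n}\rangle\le K^{-n}. \tag{18}$$
We use a supermultiplicativity argument of the kind in [9,14]. Let $g_n^{(D)}$ be the left side, computed in the neighbourhood of radius $D$ of the connecting path. On the rooted tree, cut the ray into a first piece of length $D$ followed by $j$ pieces of length $n$. Each of the latter has a complete neighbourhood of radius $D$. The inequalities of Griffiths and Harris give
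$$K^{-D-jn}\ge\mathbb ER_{D+jn}\ge c_D\big(g_n^{(D)}\big)^j .$$
Let $j\to\infty$ and then $D\to\infty$ to obtain (18).

Let $\varphi(b)$ be the averaged magnetization of $0$ when the only field is $b$ at $0$. Take a finite subtree containing the path $0=w_0,\dots,w_n$. Let $\langle\cdot\rangle'$ refer to zero field, and $\langle\cdot\rangle$ to fields $b$ at both $w_0$ and $w_n$. Put
$$c_k=\langle\sigma_0\sigma_{w_k}\rangle',\qquad\Delta_k=\langle\sigma_0\sigma_{w_k}\rangle-c_k,\qquad\delta_k=\langle\sigma_{w_{k-1}}\sigma_{w_k}\rangle-\langle\sigma_{w_{k-1}}\sigma_{w_k}\rangle' .$$
As in Lebowitz's argument [13], inequality (4) gives $\delta_k\ge\Delta_kc_{k-1}-\Delta_{k-1}c_k$. Dividing by $c_kc_{k-1}$ and summing, we get
$$\Delta_n\le\sum_{k=1}^n\frac{\delta_k}{c_kc_{k-1}} .$$

Let $F_n$ be the event that all couplings on the path are at least $1/(2K)$. It is increasing and has probability $(3/4)^n$. An isolated pair of spins has correlation $J/\sqrt{J^2+(\xi+\xi')^2}$. By Griffiths' inequalities, on $F_n$,
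$$c_k\ge\gamma^k,\qquad\gamma=\frac1{4\sqrt{1+K^2h^2}} .$$

The fields lower the ground-state energy by an amount between $0$ and $2b$. The derivative of this amount with respect to the $k$-th coupling is $\delta_k$. Averaging over that coupling gives $\mathbb E\delta_k\le Kb$.

Finally, $\langle\sigma_0\rangle\langle\sigma_{w_n}\rangle\le c_n+\Delta_n$. Multiply by $1_{F_n}$, use Harris' inequality and (18), and let the subtree grow:
$$(3/4)^n\varphi(b)^2\le K^{-n}+nKb\,\gamma^{-2n}.$$
With $n=\lfloor\log(1/b)/\log(K/\gamma^2)\rfloor$, this gives $\varphi(b)^2\le(1+nK)(4/3K)^n$. Hence, for $b\le1$,
$$\varphi(b)\le Cb^{a_0},\qquad a_0=\frac{\log(3K/4)}{3\log(K/\gamma^2)}\in(0,1). \tag{19}$$

### B. The autocorrelation

In a finite zero-field system with ground state $\Omega$, let $W$ be the spectral weight of $\sigma_0\Omega$ at excitation energies up to $\epsilon$. If $W>0$, let $\Omega_1$ be the normalized projection of $\sigma_0\Omega$ on these energies. The states $\Omega$ and $\Omega_1$ have opposite parities.

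The trial state $(\Omega+\Omega_1)/\sqrt2$ shows that a field $b$ at $0$ lowers the energy by at least $b\sqrt W-\epsilon/2$. The true decrease is at most $b\langle\sigma_0\rangle_b$. Hence
$$W\le\sqrt W\le\langle\sigma_0\rangle_b+\epsilon/(2b),$$
and so
$$\mathcal A(t)\le\varphi(b)+\epsilon/(2b)+e^{-\epsilon t}.$$
The choice $b=t^{-1/3}$, $\epsilon=t^{-2/3}$ proves the second bound in (2), with $a=a_0/3$.

### C. A uniform field

**Lemma 6.** *In a finite tree, put fields $\mathbf b\ge0$ on the branches around $0$. Let $M_c$ be the magnetization of the neighbour $c$ when $0$ is removed. For any $b>0$,*
$$\langle\sigma_0\rangle_{\mathbf b}\le\langle\sigma_0\rangle_{\text{only }b\text{ at }0}+\frac1b\sum_cJ_{0c}M_c .$$

*Proof.* Let $M(g)$ and $E(g)$ be the magnetization of $0$ and the ground-state energy with an extra field $g$ at $0$. Since $M$ increases,
$$M(0)\le\frac1b\int_0^b\frac{M(g)-M(-g)}2\,dg+\frac1b\int_0^b\frac{M(g)+M(-g)}2\,dg .$$
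By (3), the first integrand is at most $\langle\sigma_0\rangle_{\text{only }b\text{ at }0}$.

The second integrand is nonnegative by FKG and spin-flip symmetry. Its integral is therefore at most
$$\lim_{g\to\infty}\frac{E(-g)-E(g)}2=\sum_c\int_0^{J_{0c}}\frac{M_c(g)+M_c(-g)}2\,dg,$$
where $M_c(g)$ refers to the isolated branch with an extra field $g$ at $c$. Apply (3) once more, now with $g$ as the background field. Together with spin-flip symmetry it gives $M_c(g)+M_c(-g)\le2M_c$. ∎

Because $\theta_n\to0$ and $\varphi(b)\to0$, Lemma 6 shows that a distant pinned boundary does not contribute to $\mathcal M$. Let $U$ consist of $0$ and one of its branches. By subadditivity, $\mathcal M(h_c,B)$ is at most $K+1$ times the averaged magnetization of $0$ due to a field $B$ on $U$.

Choose a path $0=w_0,\dots,w_{r+1}$ in another branch, and pin $w_{r+1}$. This increases the magnetization. By subadditivity, the result is at most the sum of two contributions.

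- *The pinned site alone.* It lies in generation $r$ of the branch rooted at $w_1$. Lemma 6 and $\psi_r\le1$ bound its averaged contribution by $\varphi(b)+K^{-r}/b$. With $b=K^{-r/2}$ this is at most $CK^{-a_0r/2}$.

- *The field on $U$, with $w_{r+1}$ and the sites beyond it removed.* What remains is a rooted tree with root $w_r$. The site $0$ belongs to generation $r$, and $U$ lies in its subtree. The $K^r$ subtrees of that generation are equivalent, so $\mathbb E\langle\sigma_{w_r}\rangle\le K^{-r}\Phi(B)$. On $F_r$, Griffiths' inequalities give $\langle\sigma_{w_r}\rangle\ge\gamma^r\langle\sigma_0\rangle$. Harris' inequality and $Kh>1$ then yield
$$\mathbb E\langle\sigma_0\rangle\le\Big(\frac4{3K\gamma}\Big)^r\Phi(B)\le(8h)^r\Phi(B).$$

We have shown that, for every $r\ge1$,
$$\mathcal M(h_c,B)\le C\big[(8h)^r\Phi(B)+K^{-a_0r/2}\big].$$
By (9), $8h>1$. Insert (16) and take
$$r=\Big\lfloor\frac{m_0\log(1/B)}{\log(8h)+\frac12a_0\log K}\Big\rfloor.$$
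Up to a power of $\log(1/B)$, the bound is $CB^{m_1}$, with
$$m_1=\frac{m_0}{1+2\log(8h_c)/(a_0\log K)}>0. \tag{20}$$
This proves the upper bound on $\mathcal M$ in (2), for instance with $m_-=(1-1/K)\,m_1$.

### D. Large connectivity

By (9) and (12), $h_c$ is of order $\log K$. Hence $\rho\sim1/(2h_c)$, and $1-m_+$ is of order $1/\log K$. Also
$$\log(1/\alpha)=\log K+\log\log K+O(1),\qquad a_0\to1/9 .$$
It follows that $x_0$, $m_0$, $m_1$ and $m_-$ all equal $1-O(\log\log K/\log K)$. This completes the proof of Theorem 1.

## VII. Summary

The quantum critical point of the random transverse-field ferromagnet on the Bethe lattice is not an infinite-disorder point, for any connectivity $K+1\ge3$. Rare regions make the response to a field nonlinear there. The exponential growth of the tree prevents their time scales from becoming broader than a power law. The proof uses this growth through the conditions $16K/25>1$ and $3K/4>1$, which fail for the chain.

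These results confirm the zero-temperature predictions $1<z_c<\infty$ and $z_c\to1$ of the cavity-mean-field approximation. The transition also differs from an ordinary mean-field one: the averaged correlations with the root stay summable, and the cavity magnetization starts with zero slope. At positive temperature the approximation fails qualitatively, since the exact mean response is bounded throughout the paramagnet.

Several questions remain. We have bounded the limit points of $\log B/\log\mathcal M$, but have not shown that they coincide. Theorem 2 is consistent with the essential singularity of the order parameter predicted in [4,7], but does not prove it. Our arguments do not decide whether $z_c$ is finite in large finite dimensions.
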